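\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Effect of Duality on the Pathwidth of Polyhedral Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
In 2009, Amini, Huc and P\'erennes proved that passing from a polyhedron to its dual multiplies the pathwidth by at most 3, up to an additive constant. Yokoi recently obtained the same factor for polyhedral embeddings in all surfaces, and no smaller factor was known even in the plane. We show that 3 is not optimal on any surface: every polyhedral embedding $G$ of Euler genus $g$ satisfies $\pw(G^*)\le\frac{11}{4}(\pw(G)+g)+\frac14$. For 4-connected polyhedral embeddings we obtain the factor 2 on every surface.

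\section{Introduction}

A plane graph $G$ and its dual $G^*$ have almost the same treewidth. On other surfaces the difference is bounded in terms of the genus \cite{mazoit}, and the same is true for branchwidth \cite{klpsz}. Pathwidth behaves differently. Trees can have large pathwidth although their duals have one vertex, so some connectivity is needed. Bodlaender and Fomin \cite{bf} conjectured that $\pw(G)$ and $\pw(G^*)$ differ by at most a constant when $G$ is plane and 2-connected. Coudert, Huc and Sereni \cite{chs} disproved this with outerplanar graphs for which the ratio tends to 2, and asked whether a factor 2 suffices for all 2-connected plane graphs.

The general upper bounds in the literature concern polyhedra, that is, 3-connected plane graphs, and their analogues on other surfaces, the polyhedral embeddings. Fomin and Thilikos \cite{ft} proved a bound with factor 6 and showed that no factor below $3/2$ is possible for polyhedra. Amini, Huc and P\'erennes \cite{ahp} proved that $\pw(G^*)\le 3\pw(G)+2$ for every polyhedron. In 2026 Yokoi \cite{yokoi} extended the factor 3 to all surfaces, with the bound $3\pw(G)+4g-5$ for Euler genus $g\ge3$.

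In \cite{ahp} and \cite{yokoi} a path-decomposition of $G$ is converted bag by bag, and the factor is essentially the maximum degree of a spanning tree. It drops to 2 when there is a hamiltonian path, which covers 4-connected polyhedral embeddings in the sphere, the projective plane and the torus. Since there are polyhedra without hamiltonian paths, this method stops at 3 in general. Whether 3 is the true value was left open. We prove that it is not.

\begin{theorem*}
Let $G$ be a polyhedral embedding of Euler genus $g$. Then
\[\pw(G^*)\le \tfrac{11}{4}\,(\pw(G)+g)+\tfrac14 .\]
If $G$ is 4-connected, then $\pw(G^*)\le 2(\pw(G)+g)+13$.
\end{theorem*}

The first bound does not reach the factor 2, so the question of Coudert, Huc and Sereni itself remains open, also for polyhedra. The second bound reaches that factor for 4-connected embeddings in all surfaces.

Our proofs use no spanning trees. We sweep the surface one face at a time, and we change the moments at which discs bounded by 3-cycles are swept. Two standard ideas are borrowed: the monotonicity argument of Bienstock and Seymour \cite{bs}, and the use of an extremal decomposition, as in Thomas's work on lean tree-decompositions \cite{thomas}.

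Section~\ref{sec:def} introduces sweeps and reduces the problem to triangulations. Section~\ref{sec:prep} contains a counting argument and the rules for rearranging a sweep. These are combined in Section~\ref{sec:main}.

\section{Definitions}\label{sec:def}

\subsection*{Embedded graphs and pathwidth}

Surfaces are closed and connected, and may be non-orientable. A surface of Euler characteristic $\chi$ has \emph{Euler genus} $g=2-\chi$. All faces of an embedded graph are open discs. A simple embedded graph is a \emph{polyhedral embedding} if its faces are bounded by cycles and any two of these cycles meet in nothing, in one vertex or in one edge. In the sphere these are the polyhedra \cite{mt}. A \emph{triangulation} is a simple embedded graph all of whose faces are bounded by 3-cycles.

A \emph{path-decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, such that the ends of each edge lie in a common bag and the bags containing any given vertex form a non-empty interval. Its \emph{width} is the largest size of a bag minus one. The \emph{pathwidth} $\pw(G)$ is the smallest possible width. It does not increase when edges are contracted.

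\subsection*{Sweeps}

Let $T$ be a triangulation with face set $F$. For $S\subseteq F$, the \emph{boundary} $\partial S$ is the set of edges that lie in exactly one face of $S$, and $N(S)$ is the set of ends of these edges. Equivalently, $N(S)$ consists of the vertices that are incident both with a face in $S$ and with a face outside $S$. We write
\[d(S)=|\partial S|,\qquad n(S)=|N(S)|.\]
We have $\partial(F\setminus S)=\partial S$ and $\partial(S\sd P)=\partial S\sd\partial P$. The function $d$ is the cut function of $T^*$, so it is submodular. All degrees in $\partial S$ are even. Hence $d(S)\ge3$ and $n(S)\ge3$ whenever $\emptyset\ne S\ne F$, and $n(S)=3$ implies $d(S)=3$.

\begin{definition}
A \emph{sweep} is a sequence of subsets of $F$ in which consecutive sets differ in at most one face. Its \emph{cost} is the largest value of $d$ on the sequence. For $Y\subseteq F$, let $h(Y)$ be the smallest cost of a sweep from $\emptyset$ to $Y$ that uses only subsets of $Y$.
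\end{definition}

A sweep may remove faces as well as add them. We refer to the sweep in the next lemma as \emph{switching} $Y$.

\begin{lemma}\label{lem:switch}
For all $S,Y\subseteq F$ there is a sweep from $S$ to $S\sd Y$ that changes only faces of $Y$ and has cost at most $\min\{d(S),d(S\sd Y)\}+h(Y)$.
\end{lemma}
\begin{proof}
Sweeps can be reversed, so assume that $d(S)\le d(S\sd Y)$. If $(P_j)$ attains $h(Y)$, then $(S\sd P_j)$ is a sweep with $d(S\sd P_j)\le d(S)+d(P_j)$.
\end{proof}

The first part of the following proof is the argument of \cite{bs}.

\begin{lemma}\label{lem:monotone}
$\pw(T^*)\le h(F)$.
\end{lemma}
\begin{proof}
Consider the sequences $\emptyset=S_0,\dots,S_q=F$ with $|S_i\setminus S_{i-1}|\le1$ and $d(S_i)\le h(F)$ for all $i$. Choose one that minimises $\sum d(S_i)$ and, subject to that, $\sum|S_i|$. Let $1<i<q$. We have $d(S_{i-1}\cup S_i)\ge d(S_i)$, as otherwise $S_i$ could be replaced by the union. By submodularity $d(S_{i-1}\cap S_i)\le d(S_{i-1})$, so $S_{i-1}$ can be replaced by the intersection. Minimality gives $S_{i-1}\subseteq S_i$.

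Thus $F$ has an ordering $f_1,f_2,\dots$ in which every initial segment has at most $h(F)$ boundary edges. Let the $i$-th bag consist of $f_i$ and those $f_j$ with $j<i$ that share an edge with some $f_l$ with $l\ge i$. This is a path-decomposition of $T^*$ of width at most $h(F)$.
\end{proof}

\begin{lemma}\label{lem:triangulate}
Every polyhedral embedding $G$ is a spanning subgraph of a triangulation $T$ of the same surface such that $\pw(G^*)\le\pw(T^*)$, and such that the faces of $T$ have an ordering in which every initial segment $A$ satisfies $n(A)\le\pw(G)+1$.
\end{lemma}
\begin{proof}
Take an optimal path-decomposition of $G$. In a face of length at least 4, choose a vertex $x$ whose interval of bags ends first. Both neighbours of $x$ on the face lie in the last bag containing $x$. Join them inside the face, and repeat this until all faces are triangles. The result $T$ has the same path-decomposition. Two non-consecutive vertices of a face of $G$ lie on no other common face of $G$, and in particular they are not adjacent. So $T$ is simple. Contracting the duals of the new edges turns $T^*$ into $G^*$.

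Three pairwise intersecting intervals have a common point, so each face of $T$ can be assigned a bag containing its vertices. Order the faces according to these bags. If $A$ is a non-empty initial segment, then $N(A)$ is contained in the bag of the last face of $A$.
\end{proof}

\subsection*{Caps and schedules}

\begin{definition}
A \emph{cap} is a set of faces whose union is a closed disc bounded by a 3-cycle. The vertices of this cycle are its \emph{corners}.

For $\emptyset\ne S\ne F$, the \emph{regions} of $S$ are the components of the surface after the edges of $\partial S$ and their ends are removed. We identify a region with its set of faces. The \emph{cap graph} $C(S)$ has as its nodes the regions that are caps, and it has one edge for each edge of $T$ shared by two of them.
\end{definition}

A single face is a cap. As $T$ is simple, every interior edge of a cap has an end in the interior of the cap. Each region of $S$ is contained in $S$ or disjoint from $S$, and each edge of $\partial S$ separates one region of each kind. If two nodes of $C(S)$ share two edges, then they have the same boundary and together cover the surface. So $C(S)$ has no multiple edges if $n(S)\ge4$.

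Throughout the text we put $\rho=11/4$.

\begin{definition}
A \emph{schedule ending in the face $f$} is a sequence $Y_1,\dots,Y_r$ of caps that partition $F$, with $Y_r=\{f\}$. These caps are its \emph{blocks}. Its \emph{states} are the sets $A_i=Y_1\cup\dots\cup Y_i$ for $0\le i\le r$, and we write $n_i=n(A_i)$. The \emph{load} of $Y_i$ is
\[h(Y_i)+\rho\,\bigl(\max\{n_{i-1},n_i\}-2\bigr),\]
and the load of the schedule is the largest load of a block.
\end{definition}

\section{Preparatory results}\label{sec:prep}

Lemma~\ref{lem:triangulate} gives a sweep whose boundaries have few vertices, and we need one whose boundaries have few edges. Euler's formula allows about three edges per vertex, but only if almost all regions are caps. We will see that if the cap graph is a forest, the ratio is at most about $8/3$.

Cycles in the cap graph can be removed by switching caps. The difficulty is that a cap may be expensive to switch, so this has to be done at a moment when the rest of the boundary is short. We give each cap a level that measures how long the rest of the boundary may be. A cap on a cycle whose level is largest is then moved next to one of its two neighbours on that cycle. Postponements are built into the choice of an optimal schedule (Lemma~\ref{lem:postpone}). Moves in the other direction, which include all ties between levels, are made while the sweep is constructed (Lemma~\ref{lem:advance}).

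\subsection*{Counting regions}

\begin{lemma}\label{lem:count}
Let $T$ have Euler genus $g$, let $\emptyset\ne S\ne F$, and put $k=n(S)+g$.
\begin{enumerate}[(a)]
\item If $C(S)$ has $\tau$ nodes, then $d(S)\le 2k-4+\tau/2$.
\item If $C(S)$ becomes a forest after deleting at most $q$ nodes, then $3d(S)\le 8k-17+2q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d=d(S)$. Let $C(S)$ have $\tau$ nodes and $e$ edges. Let $\sigma$ be the number of regions that are open discs but not caps. Each of these has at least four boundary edges. A region that is not a disc has Euler characteristic at most 0. Therefore $2-g\le n(S)-d+\tau+\sigma$, that is,
\begin{equation}\label{eq:euler}
d\le k-2+\tau+\sigma .
\end{equation}
Counting sides of edges gives $3\tau+4\sigma\le 2d$, or $4(\tau+\sigma)\le 2d+\tau$. Together with \eqref{eq:euler} this proves (a).

Exactly $3\tau-e$ edges lie on the boundary of a node of $C(S)$, so $2\tau\le d+e-\tau$. It follows that $8(\tau+\sigma)\le4d+2\tau\le5d+e-\tau$, and \eqref{eq:euler} gives
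\[3d\le 8k-16+e-\tau .\]
Deleting a node lowers $e-\tau$ by at most 2. If a non-empty forest remains, then $e-\tau\le 2q-1$. If $\tau\ge1$ and all nodes are deleted, then $e-\tau\le\tau/2\le2q-1$. If $\tau=0$, then (b) follows from (a) because $k\ge3$.
\end{proof}

\subsection*{Optimal schedules}

We will prove the following statement by induction on the number of faces.
\begin{equation}\label{eq:claim}
\text{If $T$ has a schedule ending in $f$ of load at most $L$, then } h(F\setminus\{f\})\le L+\rho g. \tag{$*$}
\end{equation}
For the rest of this section we fix $T$, $f$ and $L$ for which such a schedule exists, and we assume \eqref{eq:claim} for all triangulations with fewer faces than $T$. Among the schedules ending in $f$ of load at most $L$, we fix one with the smallest number $r$ of blocks and, subject to that, with $n_1+\dots+n_r$ as small as possible.

Every region of a state is a union of blocks. For such a region $X$, let $a(X)$ and $b(X)$ be the indices of its first and last block.

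\begin{definition}
Let $0<t<r$. A node of $C(A_t)$ is an \emph{early cap of $A_t$} if it is contained in $A_t$, and a \emph{late cap of $A_t$} otherwise. We speak of an early or late cap if this holds for some $t$. The \emph{level} of an early cap $X$ is $c(X)=n_{b(X)}$. The level of a late cap $Z$ is $c(Z)=n_{a(Z)-1}$.
\end{definition}

An early cap $X$ of $A_t$ is also an early cap of $A_i$ for $b(X)\le i\le t$. A late cap $Z$ of $A_t$ is also a late cap of $A_i$ for $t\le i<a(Z)$. Reversing the order of the blocks replaces the states by their complements and exchanges early and late caps.

\begin{lemma}\label{lem:outside}
If $X$ is an early cap and $a(X)\le i\le b(X)$, then at least $c(X)-3$ vertices of $N(A_i)$ lie outside the closed disc $X$. The same holds if $X$ is a late cap and $a(X)-1\le i\le b(X)-1$.
\end{lemma}
\begin{proof}
Let $X$ be early, and write $a=a(X)$ and $b=b(X)$. Put $P_i=A_i\cap X$ and $Q_i=A_i\setminus X$. No face of $Q_b$ shares an edge with a face of $X$, so
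\begin{equation}\label{eq:union}
N(P\cup Q)=N(P)\cup N(Q)\qquad\text{for all }P\subseteq X,\ Q\subseteq Q_b .
\end{equation}
For $a\le i\le b$ let $o_i$ be the number of vertices of $N(A_i)$ outside the closed disc $X$. These are the vertices of $N(Q_i)$ outside that disc. The other vertices of $N(Q_i)$ are the corners of $X$ incident with a face of $Q_i$. They form a set $D_i$ that grows with $i$. Thus
\[n_i=o_i+|N(P_i)\cup D_i|\ge o_i+3,\qquad c(X)=o_b+3.\]

Choose $j\in[a,b]$ with $o_j$ minimal and suppose that $o_j<o_b$. Reorder $Y_{j+1},\dots,Y_b$ by placing the blocks inside $X$ first, keeping the order within each of the two groups. A block $Y_i$ inside $X$ now lies between the states $P_{i-1}\cup Q_j$ and $P_i\cup Q_j$. Any other reordered block $Y_i$ lies between $X\cup Q_{i-1}$ and $X\cup Q_i$. For $j\le i\le b$ we have
\[n(P_i\cup Q_j)=o_j+|N(P_i)\cup D_j|\le n_i,\qquad n(X\cup Q_i)=o_i+3\le n_i .\]
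So no load increases and no term of $\sum n_i$ increases. The term for the state following $Y_b$ drops from $o_b+3$ to $o_j+3$, a contradiction.

This reordering fixes both the first and the last block of the schedule. It can therefore also be applied to the reversed order, which proves the statement for late caps.
\end{proof}

\begin{lemma}\label{lem:weight}
If $X$ is an early or late cap with $c(X)\ge4$, then $f\notin X$ and
\[h(X)\le L-\rho\,(c(X)-3).\]
\end{lemma}
\begin{proof}
Write $c=c(X)$. No early cap contains $f$. If a late cap $X$ contains $f$, then all vertices of $N(A_{r-1})$ lie in the closed disc $X$, so $c=3$ by Lemma~\ref{lem:outside}. Hence $f\notin X$.

If $X$ is a single block, then its load gives $h(X)\le L-\rho(c-2)$. Otherwise let $T_X$ be the triangulation of the sphere obtained from the disc $X$ by adding one face $f'$. Since $c\ge4$, some vertex of $T$ lies outside the closed disc $X$, so $T_X$ has fewer faces than $T$. Subsets of $X$ have the same boundary in $T_X$ as in $T$.

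List the blocks of $X$ in their given order if $X$ is early, and in reverse order if $X$ is late, and append $\{f'\}$. This is a schedule of $T_X$. For early $X$, its states other than the first and the last are sets $A_i\cap X$ with $a(X)\le i\le b(X)$. By \eqref{eq:union} and Lemma~\ref{lem:outside} they satisfy $n(A_i\cap X)\le n_i-(c-3)$. For late $X$ the same holds for the sets $X\setminus A_i$ with $a(X)-1\le i\le b(X)-1$. So every block of $X$ now has load at most $L-\rho(c-3)$. The block $\{f'\}$ has load $3+\rho$, which is the least load that any block can have. Applying \eqref{eq:claim} to $T_X$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:postpone}
Let $X$ be an early cap. If $i\ge b(X)$ and at least two edges of $\partial X$ belong to $\partial A_i$, then $n_i\ge c(X)$. In particular, if $X$ is an early cap of $A_t$, then $c(X)\le n_t$, and at most one neighbour of $X$ in $C(A_t)$ has level smaller than $c(X)$.
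\end{lemma}
\begin{proof}
Suppose that $n_i<c(X)$. Then $c(X)\ge4$ and $b(X)<i<r$. Remove the blocks of $X$ from the schedule and insert $X$ as one block directly after $Y_i$. For $j\le i$ this replaces the state $A_j$ by $A_j\setminus X$.

We claim that $N(A_j\setminus X)\subseteq N(A_j)$. For $j\le b(X)$ this follows from \eqref{eq:union}. For $b(X)\le j\le i$, removing $X$ changes the boundary only on $\partial X$. Two edges of $\partial X$ belong to $\partial A_j$, so all corners of $X$ are already in $N(A_j)$. This proves the claim.

The loads of the other blocks therefore do not increase. By Lemma~\ref{lem:weight}, the new block has load
\[h(X)+\rho(n_i-2)\le h(X)+\rho(c(X)-3)\le L.\]
If $X$ consisted of several blocks, then $r$ has decreased. Otherwise the state following $X$ now contributes $n_i$ instead of $c(X)$ to the sum that we minimised, and no other term has increased. Both cases are impossible.

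Now let $X$ be an early cap of $A_t$. Taking $i=t$ gives $c(X)\le n_t$. If $Z$ and $Z'$ are two neighbours of $X$ in $C(A_t)$ with $a(Z)<a(Z')$, then taking $i=a(Z)-1$ gives $c(Z)\ge c(X)$.
\end{proof}

\subsection*{Adding late caps in advance}

The schedule is not changed any further. We now select the late caps that our sweep will add before their turn.

\begin{definition}
A late cap $Z$ is \emph{ready at time $i$}, where $0<i<r$, if $Z\cap A_i=\emptyset$, $n_i\le c(Z)$, and $Z$ shares edges with two different early caps of $A_i$. Let $m(Z)$ be the first time at which $Z$ is ready, with $m(Z)=\infty$ if there is none.
\end{definition}

A cap that is ready at time $i$ need not yet be a region of $A_i$.

\begin{lemma}\label{lem:ready}
Let $Z$ be a late cap with $m(Z)=i<\infty$.
\begin{enumerate}[(a)]
\item Exactly two early caps of $A_i$ share an edge with $Z$. One of them contains $Y_i$ and has level $n_i$. Moreover $n_i\ge5$.
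\item If $Z'$ is a late cap with $m(Z')\le i$, then $Z\subseteq Z'$ or $Z\cap Z'=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Among the early caps of $A_i$ that share an edge with $Z$, let $X'$ and $X$ be the two that are completed first, with $b(X')<b(X)=j\le i$. Both are early caps of $A_j$. By Lemma~\ref{lem:postpone} we have $n_j=c(X)\le n_i\le c(Z)$, so $Z$ is ready at time $j$. Hence $j=i$, and there is no third such cap. The boundaries of $X$ and $X'$ are edge-disjoint 3-cycles in a simple graph, so $n_i\ge5$.

(b) Otherwise some interior edge of $Z$ belongs to $\partial Z'$. Then some interior vertex $x$ of $Z$ is a corner of $Z'$. Two edges of $\partial Z'$ lie in faces of $A_{m(Z')}\subseteq A_i$, so $x$ is incident with a face of $A_i$. But all faces at $x$ belong to $Z$, which is disjoint from $A_i$.
\end{proof}

For $0<i<r$, call a set an \emph{extension} of $A_i$ if it is the union of $A_i$ and some late caps $Z$ with $m(Z)\le i$.

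\begin{lemma}\label{lem:gain}
Let $0<i<r$.
\begin{enumerate}[(a)]
\item If $S\supseteq A_i$ and $Z\not\subseteq S$ is a late cap with $m(Z)\le i$, then $d(S\cup Z)\le d(S)-1$.
\item If an extension $S$ of $A_i$ contains $q$ regions of $A_i$ that are disjoint from $A_i$, then $d(S)\le d(A_i)-3q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For two of the edges of $\partial Z$, the incident face outside $Z$ belongs to $S$. Let $e$ be the third edge. The boundary of $Z\setminus S$ has at least three edges, and all of them except possibly $e$ belong to $\partial S$. Among the edges of the faces of $Z$, only $e$ can belong to $\partial(S\cup Z)$. All other edges are unaffected.

(b) Adding the $q$ regions to $A_i$ deletes their pairwise disjoint boundaries from $\partial A_i$. By (a), adding the caps that define $S$ does not increase $d$ afterwards.
\end{proof}

Our sweep will pass through the sets
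\[S_i^-=A_i\cup\bigcup_{m(Z)<i}Z,\qquad S_i=A_i\cup\bigcup_{m(Z)\le i}Z\qquad(0\le i<r).\]
None of them contains $f$, by Lemma~\ref{lem:weight} and Lemma~\ref{lem:ready}(a).

\begin{lemma}\label{lem:advance}
Let $0<i<r$, and put $k=n_i+g$ and $\beta=(8k-17)/3$.
\begin{enumerate}[(a)]
\item If $n_i\ge4$, then $d(S_i)\le\beta$.
\item There is a sweep from $S_i^-$ to $S_i$ that avoids $f$ and has cost at most $L+\rho g$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n_i=3$, then $S_i^-=S_i$ by Lemma~\ref{lem:ready}(a). So assume that $n_i\ge4$.

Order the nodes of $C(A_i)$ by increasing level, with early caps before late caps of the same level. Every edge of $C(A_i)$ joins an early cap to a late cap. By Lemma~\ref{lem:postpone}, an early cap has at most one neighbour that precedes it. If a late cap has two preceding neighbours $X$ and $X'$, then it is ready at time $\max\{b(X),b(X')\}\le i$.

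Let $\mathcal M$ be the set of late caps $Z$ of $A_i$ with $m(Z)\le i$. Every node outside $\mathcal M$ has at most one preceding neighbour, so $C(A_i)-\mathcal M$ is a forest. Let $S$ be an extension of $A_i$ that contains all members of $\mathcal M$. Let $q\ge|\mathcal M|$ be the number of regions of $A_i$ contained in $S\setminus A_i$. Lemma~\ref{lem:count}(b) and Lemma~\ref{lem:gain}(b) give
\[d(A_i)\le\beta+\tfrac23q,\qquad d(S)\le\beta-\tfrac73q .\]
Using Lemma~\ref{lem:gain}(a) when $q=0$, we conclude that
\begin{equation}\label{eq:beta}
d(S)\le\beta,\qquad\text{and}\qquad d(S)\le\beta-1\ \text{ if }S\ne A_i .
\end{equation}
Taking $S=S_i$ proves (a).

For (b) we may assume that $S_i^-\ne S_i$. Call the late caps $Z$ with $m(Z)=i$ \emph{new}. By Lemma~\ref{lem:ready}(a) we have $k\ge n_i\ge5$, and the region $X$ of $A_i$ that contains $Y_i$ is an early cap of level $n_i$. By Lemma~\ref{lem:weight}, the cap $X$ and all new caps avoid $f$ and satisfy $h\le L-\rho(n_i-3)$. Furthermore
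\begin{equation}\label{eq:round}
\lfloor\beta-2\rfloor=\Bigl\lfloor\frac{8k-23}{3}\Bigr\rfloor\le\frac{11}{4}(k-3).
\end{equation}
For $k\ge7$ this holds without rounding. For $k=5$ and $k=6$ it reads $5\le\frac{11}{2}$ and $8\le\frac{33}{4}$. By Lemma~\ref{lem:switch}, switching $X$ or a new cap therefore costs at most $L+\rho g$ whenever $d\le\beta-2$ before or after the switch. We call such a switch \emph{affordable}.

Consider the union of $S_i^-$ with some of the new caps. By Lemma~\ref{lem:ready}(b), each new cap is contained in this set or disjoint from it. If the set satisfies $d\le\beta-1$, then by Lemma~\ref{lem:gain}(a) the missing new caps can be added one by one by affordable switches. It remains to reach one such set from $S_i^-$ by affordable switches. There are three cases.

\begin{itemize}
\item \textbf{Some $Z\in\mathcal M$ is not contained in $S_i^-$.} Then $Z$ is new. Let $q$ be the number of regions of $A_i$ contained in $S_i^-\setminus A_i$. Delete from $C(A_i)$ those of them that are caps, and also delete $X$. The remaining members of $\mathcal M$ are new, so each has at most one neighbour left by Lemma~\ref{lem:ready}(a). Thus a forest remains, and $d(A_i)\le\beta+\frac23(q+1)$. Lemma~\ref{lem:gain}(b) gives
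\[d(S_i^-\cup Z)\le d(A_i)-3(q+1)\le\beta-\tfrac73 .\]
So adding $Z$ is affordable and leads to a set of the required kind.

\item \textbf{$S_i^-$ contains all members of $\mathcal M$, and $S_i^-\ne A_i$.} Then $d(S_i^-)\le\beta-1$ by \eqref{eq:beta}.

\item \textbf{$S_i^-$ contains all members of $\mathcal M$, and $S_i^-=A_i$.} Then $d(A_i)\le\beta$ by \eqref{eq:beta}. Take a new cap $Z$ and perform the three switches
\[A_i\ \longrightarrow\ A_i\setminus X\ \longrightarrow\ (A_i\setminus X)\cup Z\ \longrightarrow\ A_i\cup Z .\]
As $X$ is a region, $d(A_i\setminus X)\le\beta-3$. The cap $Z$ shares an edge with an early cap of $A_i$ other than $X$. Adding $Z$ removes this edge from the boundary, so $d((A_i\setminus X)\cup Z)\le\beta-2$. Hence all three switches are affordable. Finally $d(A_i\cup Z)\le\beta-1$ by Lemma~\ref{lem:gain}(a).\qedhere
\end{itemize}
\end{proof}

\section{Main theorems}\label{sec:main}

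We first complete the induction.

\begin{theorem}\label{thm:schedule}
If a triangulation of Euler genus $g$ has a schedule ending in $f$ of load at most $L$, then $h(F\setminus\{f\})\le L+\rho g$.
\end{theorem}
\begin{proof}
Assume the theorem for triangulations with fewer faces, and use the schedule and the notation of Section~\ref{sec:prep}. We construct a sweep through the sets
\[\emptyset=S_0,\ S_1^-,\ S_1,\ S_2^-,\ \dots,\ S_{r-1}^-,\ S_{r-1}=F\setminus\{f\}.\]
Lemma~\ref{lem:advance}(b) takes us from $S_i^-$ to $S_i$. We still have to go from $S_{i-1}$ to $S_i^-=S_{i-1}\cup Y_i$ for $0<i<r$. As $S_{i-1}$ is a union of blocks, these two sets are equal or differ by a switch of $Y_i$.

Put $\nu=\max\{n_{i-1},n_i\}\ge3$. We have $h(Y_i)\le L-\rho(\nu-2)$, so by Lemma~\ref{lem:switch} it suffices to show that
\[d(S_{i-1})\le\rho\,(\nu+g-2).\]
This is trivial for $i=1$, and it follows from Lemma~\ref{lem:advance}(a) if $n_{i-1}\ge4$. If $n_{i-1}=3$, then $d(S_{i-1})\le d(A_{i-1})=3$ by Lemma~\ref{lem:gain}. In this case $\partial A_i$ is the symmetric difference of two 3-cycles and is not empty. So $\nu\ge4$, and the inequality holds because $3\le2\rho$.
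\end{proof}

\begin{theorem}\label{thm:main}
Every polyhedral embedding $G$ of Euler genus $g$ satisfies
\[\pw(G^*)\le\tfrac{11}{4}\,(\pw(G)+g)+\tfrac14 .\]
In particular, $\pw(G^*)\le\frac14(11\pw(G)+1)$ for every 3-connected plane graph $G$.
\end{theorem}
\begin{proof}
Let $p=\pw(G)$, and take $T$ and the ordering of its faces from Lemma~\ref{lem:triangulate}. With the single faces as blocks, this ordering is a schedule of load at most $3+\rho(p-1)$. Let $f$ be its last face. Lemma~\ref{lem:monotone} and Theorem~\ref{thm:schedule} give
\[\pw(G^*)\le\pw(T^*)\le h(F)\le h(F\setminus\{f\})\le3+\rho(p+g-1).\qedhere\]
\end{proof}

In a 4-connected triangulation the relevant caps are single faces. These are cheap to switch at any time, so levels are not needed.

\begin{theorem}\label{thm:four}
Every 4-connected polyhedral embedding $G$ of Euler genus $g$ satisfies
\[\pw(G^*)\le2(\pw(G)+g)+13 .\]
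\end{theorem}
\begin{proof}
Let $p=\pw(G)\ge4$, and take $T$ and the ordering from Lemma~\ref{lem:triangulate}. Then $T$ is 4-connected. Let $A$ be an initial segment, and call a face \emph{isolated} if its three edges belong to $\partial A$. Form $A'$ by removing from $A$ its $\tau_1$ isolated faces. Form $A''$ by adding to $A'$ the $\tau_2$ isolated faces outside $A$ that have at least two edges in $\partial A'$. Two isolated faces that are both in $A$, or both outside $A$, share no edge. Hence
\[d(A'')\le d(A)-3\tau_1-\tau_2 .\]

Suppose that $n(A)\ge4$. For each node of $C(A)$, some vertex of $N(A)$ lies outside its closed disc. By 4-connectivity the disc has no interior vertex, so it is an isolated face. An isolated face that was neither removed nor added shares at least two edges with removed faces. So $C(A)$ has at most $\frac52\tau_1+\tau_2$ nodes, and Lemma~\ref{lem:count}(a) gives
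\[d(A'')\le2(n(A)+g)-4\le2(p+g)-2 .\]
If $n(A)\le3$, then $d(A'')\le3\le2(p+g)-2$ as well.

We have $\emptyset''=\emptyset$ and $F''=F$. Whether a face belongs to $A''$ depends only on which faces within distance 2 of it in $T^*$ belong to $A$. For consecutive initial segments, the sets $A''$ therefore differ in at most 10 faces. Change these faces one at a time. Each intermediate set is within 5 changes of one of the two ends, and each change alters $d$ by at most 3. Hence $h(F)\le2(p+g)+13$, and Lemma~\ref{lem:monotone} finishes the proof.
\end{proof}

Table~\ref{tab:summary} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Polyhedral embeddings & Earlier factor & This article\\
\hline
in the sphere & 3 \cite{ahp} & $11/4$\\
in any surface & 3 \cite{yokoi} & $11/4$\\
4-connected, in the sphere, projective plane or torus & 2 \cite{ahp,yokoi} & 2\\
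4-connected, in any surface & 3 \cite{yokoi} & 2\\
\hline
\end{tabular}
\caption{Factors $\alpha$ for which $\pw(G^*)\le\alpha\pw(G)+c$, where $c$ depends only on the surface.}
\label{tab:summary}
\end{table}

\section{Conclusion and extensions}

By Theorem~\ref{thm:main} and the examples in \cite{ft}, the best factor for polyhedra lies between $3/2$ and $11/4$. We do not expect the upper value to be sharp. Lemma~\ref{lem:count}(b) has slope $8/3$, and the only step that needs a larger value of $\rho$ is inequality~\eqref{eq:round}, which is tight for $k=7$. The loss in that step cannot simply be moved into the additive constant, because it can recur at every step of a long chain of nested caps. To go below $8/3$, one would have to control more than the cycles of the cap graph.

For general 2-connected plane graphs, the triangulation of Lemma~\ref{lem:triangulate} can have multiple edges. Regions may then be bounded by only two edges, and Lemma~\ref{lem:count} no longer applies. A full answer to the question of Coudert, Huc and Sereni along these lines would need a way to move such regions as well.

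\end{document}
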